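# A short proof of the Bettin–Molteni–Sanna theorem on greedy signed harmonic sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bettin, Molteni and Sanna determined the limit points of $n^k(\sigma_n-\tau)$, where $\sigma_n$ is the greedy approximation to a real number $\tau$ by sums $\pm1\pm\frac12\pm\dots\pm\frac1n$. We derive their theorem in full from one elementary lemma, which compares the error with an exact threshold. The only outside input is Baker's theorem, used, as in the original proof, for the transcendence of the exceptional values of $\tau$.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$ and $\tau\in\mathbb R$. Put $\sigma_0=0$ and $\sigma_n=\sigma_{n-1}+s_n/n$, where $s_n=1$ if $\sigma_{n-1}\le\tau$ and $s_n=-1$ otherwise. Let $S_k'(\tau)$ be the set of limit points in $[-\infty,\infty]$ of the sequence $n^k(\sigma_n-\tau)$, and let
$$c_k=2^{\binom k2}k!.$$

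**Theorem 1** (Bettin, Molteni and Sanna [3, Theorem 1.1]). *There are non-empty, countable, pairwise disjoint sets $X_1,X_2,\dots$ of real transcendental numbers such that, with $Y_k=\bigcup_{h\le k}X_h$, for all integers $k\ge0$ and all $\tau\in\mathbb R$,*
$$
S'_{k+1}(\tau)=
\begin{cases}
\{0,\pm c_0\} & \text{if } k=0,\ \tau\notin X_1,\\
\{\pm c_0/2\} & \text{if } k=0,\ \tau\in X_1,\\
\{0,\pm c_k,\pm\infty\} & \text{if } k\ge1,\ \tau\notin Y_{k+1},\\
\{\pm c_k/2,\pm\infty\} & \text{if } k\ge1,\ \tau\in X_{k+1},\\
\{\pm\infty\} & \text{if } k\ge1,\ \tau\in Y_k.
\end{cases}
$$

The statement determines the sets, since $\tau\in X_{k+1}$ exactly when $c_k/2\in S'_{k+1}(\tau)$.

### Previous work

To my knowledge, the only earlier proof of Theorem 1 is the original one [3, §§2–4]. It uses a chain of explicit inequalities to find the sign of every truncated Thue–Morse sum $\sum_{\ell<r}\varepsilon_\ell/(x+\ell)$ for large $x$. From this it deduces that $(s_n)$ splits into Thue–Morse blocks, and it then computes the limit points. Non-emptiness of $X_k$ comes from a separate inequality for cyclically shifted blocks. Transcendence comes from Baker's theorem together with the multiplicative independence of cyclotomic units.

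Steinerberger [4] gave a simpler proof of one consequence of Theorem 1: for $\tau$ outside a countable set and every $k$, one has $|\sigma_n-\tau|\le n^{-k}$ infinitely often. His result also covers moment sequences asymptotic to $cn^{-\alpha}$, $0<\alpha\le1$, in place of $1/n$. He bypasses the Thue–Morse sequence by observing that, when the error is small, two greedy steps act as one greedy step with differenced weights. He finds small errors by analysing sign patterns, and restarts the induction with a further crossing estimate. His paper does not derive the limit sets, the non-emptiness of every $X_k$, or transcendence.

### What is new

We give a new proof of the whole of Theorem 1. It uses the differenced weights $g_k$ of [3] and the two-step observation of [4]. The new idea is to use the alternating tail $h_k$ of the weights as an **exact threshold** for every $\tau$. In [3] and [4] such tails occur as the errors at exceptional $\tau$.

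The absolute error must at some point be at most this threshold. If it equals the threshold, it does so forever, and $\tau$ is exceptional. If it is smaller, the same situation recurs with the step length doubled. This dichotomy has three consequences.

- The limit points follow with no analysis of sign patterns or truncated Thue–Morse sums. Only leading-order asymptotics are needed.
- Elements of each $X_k$ can be written down directly.
- The block theorem, on which the original proof rests, becomes a short corollary that the proof does not use.

For transcendence, we replace the cyclotomic units by the inequalities $1>\frac12>\frac13$.

Sections 2 and 3 contain the complete proof. Section 4 recovers the block theorem and removes the asymptotic hypothesis from [4, Theorem 1]. We do not treat the separate results of [3] on the almost-everywhere decay rate and on the Thue–Morse constant.

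We quote one result.

**Baker's theorem** [2, Theorem 2.2]. *If $\alpha_1,\dots,\alpha_m$ are non-zero algebraic numbers and $\beta_1,\dots,\beta_m$ are algebraic, then $\sum_i\beta_i\log\alpha_i$ is zero or transcendental, for any choice of the logarithms.*

## 2. The threshold lemma

Write $r_n=\tau-\sigma_{n-1}$, so that
$$r_n=s_n|r_n|,\qquad r_{n+1}=r_n-s_n/n.$$
Throughout, $q$ stands for $2^k$. Implied constants may depend on $k$ and $\tau$.

Define rational functions by
$$g_0(x)=1/x,\qquad g_{k+1}(x)=g_k(x)-g_k(x+q).$$
The leading term of a rational function at infinity may be differentiated. Since $c_{k+1}=(k+1)q\,c_k$, the mean value theorem and induction give
$$g_k(x)\sim c_kx^{-k-1}\qquad(x\to\infty).\tag{1}$$

The threshold is
$$h_k(n)=\sum_{j\ge0}(-1)^jg_k(n+jq)=\sum_{j\ge0}g_{k+1}(n+2jq).\tag{2}$$
The two series show, respectively, that
$$h_k(n)+h_k(n+q)=g_k(n),\qquad h_k(n)-h_k(n+2q)=g_{k+1}(n).\tag{3}$$
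Comparing the second series with an integral gives
$$h_k(n)\sim\frac1{2q}\int_n^\infty c_{k+1}x^{-k-2}\,dx=\frac{c_k}{2}\,n^{-k-1}.\tag{4}$$
By (1) and (4) we can fix integers $M_k>k$, independent of $\tau$, such that
$$0<g_{k+1}(n)<h_k(n+2q)\qquad(n\ge M_k).\tag{5}$$
By (2) and (3), we then also have $0<h_k(n)<g_k(n)$ for $n\ge M_k$.

Call an infinite arithmetic progression $P\subseteq\mathbb N$ of difference $q=2^k$ **$k$-greedy** if $s_n$ takes both values infinitely often on $P$ and
$$r_{n+q}=r_n-s_ng_k(n)\qquad(n\in P).\tag{6}$$
Since the harmonic series diverges, $\mathbb N$ is $0$-greedy.

**Lemma 2.** *Let $P$ be $k$-greedy. Then some $N\in P$ with $N\ge M_k$ satisfies $|r_N|\le h_k(N)$. For any such $N$:*

*(a) If $|r_N|=h_k(N)$, then $|r_n|=h_k(n)$ and $s_{n+q}=-s_n$ for all $n\in P$ with $n\ge N$.*

*(b) If $|r_N|<h_k(N)$, then $|r_n|<h_k(n)$ and $s_{n+q}=-s_n$ for all $n$ in $P'=\{N,N+2q,N+4q,\dots\}$, and $P'$ is $(k+1)$-greedy.*

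*Proof.* There are arbitrarily large $n\in P$ with $s_{n+q}=-s_n$. For these, (6) and (3) give
$$|r_n|+|r_{n+q}|=g_k(n)=h_k(n)+h_k(n+q).$$
So $n$ or $n+q$ can serve as $N$.

Now let $n\in P$ with $n\ge M_k$.

(a) If $|r_n|=h_k(n)$, then $s_nr_{n+q}=h_k(n)-g_k(n)=-h_k(n+q)<0$. The claim follows by induction.

(b) If $|r_n|<h_k(n)$, then $s_nr_{n+q}=|r_n|-g_k(n)<0$, so $s_{n+q}=-s_n$. Applying (6) twice gives
$$r_{n+2q}=r_n-s_ng_{k+1}(n).\tag{7}$$
Thus $s_nr_{n+2q}=|r_n|-g_{k+1}(n)$. This number is less than $h_k(n+2q)$ by (3), and greater than $-h_k(n+2q)$ by (5). By induction, the relations $|r_n|<h_k(n)$, $s_{n+q}=-s_n$ and (7) hold throughout $P'$. In particular, $r_n\to0$ along $P'$.

Suppose the sign were constant on $P'$ from some $n\in P'$ onward. Summing (7) would give
$$|r_n|=\sum_{j\ge0}g_{k+1}(n+2jq)=h_k(n),$$
a contradiction. Hence $P'$ is $(k+1)$-greedy. ∎

## 3. Proof of Theorem 1

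### The sets $X_k$

Start with $P_0=\mathbb N$. At stage $k=0,1,2,\dots$, apply Lemma 2 to $P_k$, using the least admissible $N$, which we call $N_k$. In case (a), stop. In case (b), put $P_{k+1}=P'$ and continue.

Let $X_{k+1}$ be the set of $\tau$ for which the process stops at stage $k$. These sets are pairwise disjoint by construction, and $P_k$ is defined exactly when $\tau\notin Y_k$. If $\tau\in X_{k+1}$ and $N=N_k$, then
$$\tau=\sigma_{N-1}+r_N\in\mathbb Q\pm h_k(N).\tag{8}$$
So $X_{k+1}$ is countable.

To see that it is non-empty, use (4) to choose $N\ge\max(M_0,\dots,M_k)$ with $h_k(N)<h_j(N)$ for all $j<k$. Put
$$\tau=1+\frac12+\dots+\frac1{N-1}+h_k(N).$$
Then $r_n>1/n=g_0(n)$ for $n<N$, so no such $n$ is admissible at stage $0$. Also $r_N=h_k(N)>0$. Hence each of the stages $0,\dots,k$ selects this $N$, with strict inequality before stage $k$ and equality at stage $k$. Thus $\tau\in X_{k+1}$.

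### The limit points

We have $\sigma_n-\tau=-r_{n+1}$, and the sets listed in Theorem 1 are symmetric about $0$. So it suffices to show that they are the sets of limit points of $n^{k+1}r_n$.

Suppose that $P_j$ is defined. Then the following hold.

**(i)** *On $P_j$ we have $r_n=O(n^{-j-1})$.* In either case of Lemma 2, $|r_n|\le h_j(n)$ at every second element of $P_j$ from $N_j$ onward. The elements in between are covered by (6) and (1).

**(ii)** *If the process stops at stage $j$, the limit points of $n^{j+1}r_n$ along $P_j$ are exactly $\pm c_j/2$.* This follows from Lemma 2(a) and (4).

**(iii)** *Otherwise, the limit points of $n^{j+1}r_n$ along $D_j=P_j\setminus P_{j+1}$ are exactly $\pm c_j$.* Apart from finitely many elements, $D_j$ consists of the numbers $n+2^j$ with $n\in P_{j+1}$. By (6), and by (i) applied to $P_{j+1}$,
$$r_{n+2^j}=-s_ng_j(n)+O(n^{-j-2})\qquad(n\in P_{j+1}).$$
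Now use (1) and the fact that $s_n$ takes both values infinitely often on $P_{j+1}$.

When $j<k$, it follows that $n^{k+1}r_n$ has exactly the limit points $\pm\infty$ along the set in (ii) or (iii). There are three cases.

- If $\tau\notin Y_{k+1}$, then $\mathbb N=D_0\cup\dots\cup D_k\cup P_{k+1}$. Here $P_{k+1}$ contributes $0$ by (i), $D_k$ contributes $\pm c_k$, and each $D_j$ with $j<k$ contributes $\pm\infty$.
- If $\tau\in X_{k+1}$, then $\mathbb N=D_0\cup\dots\cup D_{k-1}\cup P_k$. Here $P_k$ contributes $\pm c_k/2$, and each $D_j$ with $j<k$ contributes $\pm\infty$.
- If $\tau\in X_{j+1}$ with $j<k$, then $\mathbb N=D_0\cup\dots\cup D_{j-1}\cup P_j$, and every part contributes $\pm\infty$.

An index $j<k$ exists exactly when $k\ge1$, so these are the five cases of the theorem.

### Transcendence

By (8), it remains to show that each $h_k(N)$ is transcendental. Define blocks of signs by $B_0=(1)$ and $B_{k+1}=(B_k,-B_k)$. By the recursion defining $g_k$, the block $B_k$ lists the coefficients of $\frac1x,\frac1{x+1},\dots,\frac1{x+q-1}$ in $g_k(x)$.

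Let $f:\mathbb Z\to\{\pm1\}$ have period $2q$, with $(f(N),\dots,f(N+2q-1))=B_{k+1}$. Then (2) says that $h_k(N)=\sum_{n\ge N}f(n)/n$. So $h_k(N)$ differs by a rational number from
$$L=\sum_{n\ge1}\frac{f(n)}n.$$

We first show that $L\ne0$. The block $B_{k+1}$ is made of pairs $\pm(1,-1)$, so $f(n+1)=-f(n)$ whenever $n\equiv N\pmod 2$. Hence, for positive $m\equiv N\pmod 2$,
$$\Big|\sum_{n\ge m}\frac{f(n)}n\Big|\le\frac1m-\frac1{m+1}+\frac1{m+2}-\dots<\frac1m.$$
If $N$ is even, taking $m=2$ gives $|L|>1-\frac12$. If $N$ is odd, then $f(2)=-f(1)$, and taking $m=3$ gives $|L|>\frac12-\frac13$.

The last step is standard (see [1] and [3, §4]). Since $f$ has mean zero, finite Fourier inversion gives $f(n)=\sum_\zeta\beta_\zeta\zeta^n$. Here $\zeta$ runs over the $2q$-th roots of unity other than $1$, and the $\beta_\zeta$ are algebraic. Therefore
$$L=-\sum_\zeta\beta_\zeta\log(1-\zeta).$$
As $L\ne0$, Baker's theorem shows that $L$ is transcendental. This completes the proof of Theorem 1. ∎

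## 4. Two by-products

### The Thue–Morse structure

The block $B_k$ consists of the first $2^k$ terms of the $\pm1$ Thue–Morse sequence.

**Corollary 3** ([3, Theorem 1.7]). *The sequence $(s_n)$ is a concatenation of blocks $\pm B_{k_1},\pm B_{k_2},\dots$ with $k_1\le k_2\le\cdots$. If $\tau$ lies in no $X_h$, then $k_i\to\infty$. If $\tau\in X_h$, then all but finitely many of the blocks are $+B_h$.*

*Proof.* For $n\in P_k$ we have $(s_n,\dots,s_{n+q-1})=s_nB_k$. This follows by induction on $k$, because $s_{n+q}=-s_n$ on $P_{k+1}$.

Put $N_{-1}=1$. The progression $P_k$ starts at $N_{k-1}$ and contains $N_k$. So the signs with $N_{k-1}\le n<N_k$ form finitely many blocks $\pm B_k$, possibly none. If the process never stops, these ranges cover $\mathbb N$, since $N_k\ge M_k>k$.

If it stops at stage $k$, then from $N_k$ onward the blocks $\pm B_k$ alternate in sign, by Lemma 2(a). After at most one block $-B_k$, they pair up as $B_{k+1},B_{k+1},\dots$. ∎

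### Moment sequences

Steinerberger [4, Theorem 1] proved superpolynomial approximation for moment sequences satisfying $a_n\sim cn^{-\alpha}$ with $c>0$ and $0<\alpha\le1$. Lemma 2 shows that no such asymptotic is needed.

**Proposition 4.** *Let $\mu$ be a finite positive Borel measure on $[0,1)$ whose moments $a_n=\int t^n\,d\mu$ satisfy $\sum a_n=\infty$. Define the greedy sums $\sigma_n$ with $a_n$ in place of $1/n$. Then for all $\tau$ outside a countable set and every $k\ge1$, we have $\sigma_n-\tau=O(n^{-k})$ along an infinite arithmetic progression.*

*Proof.* Define $g_k$ and $h_k$ as before, starting from $g_0(n)=a_n$. With $p_k(t)=\prod_{j<k}(1-t^{2^j})$, we have
$$g_k(n)=\int t^np_k(t)\,d\mu,\qquad h_k(n)=\int\frac{t^np_k(t)}{1+t^q}\,d\mu.$$
Both are positive and tend to $0$, and (2) and (3) hold. The only other property of the weights used in Lemma 2 is (5). To check it, write
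$$h_k(n+2q)-g_{k+1}(n)=\int t^np_k(t)\,\frac{2t^{2q}-1}{1+t^q}\,d\mu.$$
Let $\theta=2^{-1/(2q)}$. The interval $[0,\theta]$ contributes $O(\theta^n)$, and the integrand is positive on $(\theta,1)$. Since $\sum a_n=\infty$, some interval $[u,v]\subset(\theta,1)$ has positive measure. It contributes at least a positive constant times $u^n$. So (5) holds for a suitable $M_k$.

Since $\mathbb N$ is $0$-greedy, the process of Section 3 applies. It can stop only if $\tau=\pm a_1\pm\dots\pm a_{N-1}\pm h_k(N)$ for some $k$ and $N$, and there are countably many such $\tau$. For every other $\tau$, Lemma 2(b) gives $|r_n|<g_k(n)$ on $P_{k+1}$ for all $k$. Finally, $g_k(n)=O(n^{-k})$, because $p_k(t)\le2^{\binom k2}(1-t)^k$ and $t^n(1-t)^k\le(k/n)^k$ on $[0,1]$. ∎

## References

[1] S. D. Adhikari, N. Saradha, T. N. Shorey and R. Tijdeman, *Transcendental infinite sums*, Indag. Math. **12** (2001), 1–14.

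[2] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[3] S. Bettin, G. Molteni and C. Sanna, *Greedy approximations by signed harmonic sums and the Thue–Morse sequence*, Adv. Math. **366** (2020), 107068. Numbering follows arXiv:1805.00075.

[4] S. Steinerberger, *Superpolynomial convergence in the Riemann Rearrangement Theorem*, Studia Math., published online; arXiv:2508.02489.
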